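\documentclass{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal exponents for parabolic Muckenhoupt classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 42B37}
\keywords{Parabolic Muckenhoupt weights, Gurov--Reshetnyak condition, growth lemma, time lag}

\begin{abstract}
This paper finds the optimal order of the exponent $q$ for which the qualitative parabolic $A_\infty$ condition with parameters $\alpha$ and $\beta$ implies the parabolic $A_q$ condition. For $\beta$ bounded away from one, $q-1$ is comparable to $(\log\beta/\log\alpha-1)(1-\alpha)^{-1/p}$, where $p$ is the parabolic scaling exponent. For the parabolic Gurov--Reshetnyak condition the optimal order is obtained in the full range of the parameter. The results hold in every dimension, and the time lag in the assumption may be zero.
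\end{abstract}

\maketitle

\section{Introduction}

This paper studies the size of the exponent $q$ in the parabolic Muckenhoupt condition
\[
\sup_R\biggl(\dashint_{R^-(\gamma)}w\biggr)\biggl(\dashint_{R^+(\gamma)}w^{\frac1{1-q}}\biggr)^{q-1}<\infty .
\]
Here $R^\pm(\gamma)$ are the upper and lower parts of a rectangle in which time scales as the $p$th power of space. The classes $A_q^+(\gamma)$ defined by this condition go back to Kinnunen and Saari \cite{KS1,KS2}. They generalize the one-sided weights of Sawyer \cite{Saw} and arise in the study of doubly nonlinear parabolic equations.

Kinnunen and Myyryl\"ainen \cite[Theorem 4.1]{KM1} characterized the union of these classes for $0<\gamma<1$. The central implication in their theorem says that $w\in A_q^+(\gamma)$ for some $q$ if there are $0<\alpha,\beta<1$ such that, for every $R$,
\begin{equation}\label{eq:qual}
E\subset R^+(\gamma),\quad |E|\ge\alpha|R^+(\gamma)|
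\quad\Longrightarrow\quad w(E)\ge\beta w(R^-(\gamma)).
\end{equation}
As $\alpha\to1$, their proof gives an exponent that is exponentially large in $\log(1/\beta)/(1-\alpha)$. Further characterizations have been found since. After partial results in \cite{KM2}, Kong, Yang and Yuan \cite{KYY} showed that the parabolic reverse H\"older and reverse Jensen inequalities describe the same class. Lahdelma and V\"ah\"akangas \cite{LV} gave characterizations by medians. To our knowledge, the correct dependence of $q$ on $\alpha$ and $\beta$ has not been determined.

Theorem~\ref{thm:main} shows that, for $\beta$ bounded away from one, the best exponent satisfies
\[
q-1\approx\biggl(\frac{\log\beta}{\log\alpha}-1\biggr)(1-\alpha)^{-1/p}.
\]
For comparison, the two-sided version of \eqref{eq:qual} on the line implies $A_q$ for every $q>\log\beta/\log\alpha$, by iteration of the rising sun lemma. See also Wik \cite{Wik} for the classical setting. Thus the classical exponent fails in the parabolic case by an unbounded factor. Corollary~\ref{cor:GR} gives the optimal order for the Gurov--Reshetnyak condition with any $0<\varepsilon<1$, and Corollary~\ref{cor:zero} shows that \eqref{eq:qual} with $\gamma=0$ still characterizes the class with a positive lag. We do not determine the optimal order when $\alpha$ and $\beta$ both tend to one.

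The upper bound combines a growth lemma with a covering argument, as in the work of Krylov and Safonov \cite{KrS}. The usual covering by stacks of $m$ rectangles, see for example \cite{SS}, loses a factor $1+1/m$ and thus needs $m\approx(1-\alpha)^{-1}$. Our growth lemma works with stacks of height $(1-\alpha)^{-1/p}$. It is proved by steering a chain of small rectangles with a barrier function and averaging over the vertex of the barrier. The averaging is inspired by the sliding paraboloids of Savin \cite{Sav}. The extremal weights are made of triangular holes repeated on widely separated scales. Such periodization is known from Nazarov's remodeling, see \cite{KT}, and from Stolyarov and Zatitskiy \cite{SZ}.

\section{Definitions and preliminary estimates}

Fix $n\ge1$ and $1<p<\infty$, and let $p'=p/(p-1)$. A weight is a nonnegative locally integrable function on $\mathbb R^{n+1}$. Its integral and average over $E$ are $w(E)$ and $w_E$. We write $Q(x,L)$ for the closed cube in $\mathbb R^n$ with center $x$, side length $L$ and sides parallel to the axes. For $R=Q(x,L)\times(t-L^p,t+L^p)$ and $0\le\gamma<1$, let
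\[
R^-(\gamma)=Q(x,L)\times(t-L^p,t-\gamma L^p),\qquad R^+(\gamma)=Q(x,L)\times(t+\gamma L^p,t+L^p).
\]
In the definition of $A_q^+(\gamma)$ we interpret $0\cdot\infty$ as $0$.

\begin{definition}
Let $0\le\gamma<1$ and $0<\beta<\alpha<1$. The class $\mathcal W_\gamma(\alpha,\beta)$ consists of the weights that satisfy \eqref{eq:qual} for every $R$ and every measurable set $E$.
\end{definition}

Condition \eqref{eq:qual} becomes weaker as $\beta$ decreases, so every weight satisfying it belongs to one of these classes with $\beta\le\frac12$. The class is preserved by translations, by parabolic dilations, and by adding or multiplying by positive constants.

In the proofs we dilate the time axis so that the sets $R^-(\gamma)$ become the \emph{boxes} $B=Q(x,r)\times(t,t+r^p)$. We call $l(B)=r$ the side and $t$ the bottom of $B$. The set $R^+(\gamma)$ becomes
\[
B^+=B+(0,\tau r^p),\qquad \tau=\frac{1+\gamma}{1-\gamma}\ge1 .
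\]
If $w\in\mathcal W_\gamma(\alpha,\beta)$, $E\subset B^+$ and $|E|\ge\alpha|B|$, then
\begin{equation}\label{eq:box}
w(E)\ge\beta w(B)\qquad\text{and}\qquad w_E\ge\frac\beta\alpha\,w_B .
\end{equation}
The second inequality follows by applying the first one to the part of $E$ of measure $\alpha|B|$ where $w$ is smallest.

Distances and balls in $\mathbb R^{n+1}$ refer to the metric $\max\{|x-y|_\infty,|t-s|^{1/p}\}$, and $\Omega_s$ is the open $s$-neighborhood of $\Omega$. We use the Vitali covering lemma, the weak type estimate for the maximal function and the Lebesgue differentiation theorem in this doubling space. We say that $S$ \emph{precedes} $\Omega$ if both are bounded measurable sets and the supremum of the time coordinate on $S$ is less than its infimum on $\Omega$.

The constants in this section may depend on all parameters and on $S$ and $\Omega$, but not on $w$. The first lemma is a variant of the chaining argument in \cite[Section 3]{KM1}.

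\begin{lemma}\label{lem:chain}
Assume that $S$ precedes $\Omega$. There are $c,\nu>0$ such that $w_B\ge c\,l(B)^\nu w(S)$ for every $w\in\mathcal W_\gamma(\alpha,\beta)$ and every box $B\subset\Omega$.
\end{lemma}

\begin{proof}
Say that $B'$ is one step from $B$ if $1\le l(B)/l(B')\le1+\eta$ and the centers of $B'$ and $B^+$ are within distance $\eta\, l(B)$. For small $\eta$ we then have $|B'\cap B^+|\ge\alpha|B|$, and thus $w(B')\ge\beta w(B)$.

Cover $S$ by finitely many boxes of a small side $s$ that meet $S$. Given $B\subset\Omega$, take a box $B'\subset B$ of side $r=\min\{l(B),s\}$. It can be reached from some box $B''$ of side $s$ in at most $C(1+\log(s/r))$ steps, which take time at most $Cs^p$. From any box of the cover we reach the spatial position of $B''$ in at most $C/s$ steps, which take time at most $Cs^{p-1}$. If $s$ is small, at least half of the time gap between $S$ and $\Omega$ remains. A further step may have any duration between $(\tau-\eta^p)s^p$ and $(\tau+\eta^p)s^p$. Hence, for a small fixed $s$, we arrive exactly at $B''$ in a bounded number of steps. Summing over the cover gives $w(B)\ge cr^\nu w(S)$, and the claim follows since $\Omega$ is bounded.
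\end{proof}

The second lemma reduces the Muckenhoupt condition to an estimate for sublevel sets. The constant $K$ in it has no effect on the exponent.

\begin{lemma}\label{lem:absorb}
Let $K\ge1$ and $\delta>0$, and let $\varphi\ge0$ be a Borel function with
\begin{equation}\label{eq:phi}
\delta\int_0^\infty\varphi(u)u^{\delta-1}\,du\le\frac12 .
\end{equation}
Assume that
\begin{equation}\label{eq:level}
|\Omega\cap\{w<1\}|\le\int_{\Omega_{K\ell}}\varphi(w)
\end{equation}
whenever $w\in\mathcal W_\gamma(\alpha,\beta)$ is positive, $\Omega$ is bounded and open, $\ell>0$, and $w_B\ge K$ for all boxes $B\subset\Omega_{K\ell}$ of side $\ell$. Then every $w\in\mathcal W_\gamma(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:harnack}
w(S)\le C\biggl(\int_\Omega w^{-\delta}\biggr)^{-1/\delta}
\end{equation}
whenever $S$ precedes $\Omega$. In particular, $w\in A^+_{1+1/\delta}(\gamma')$ for every $0<\gamma'<1$.
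\end{lemma}

\begin{proof}
By monotone convergence we may add a positive constant to $w$, and we may assume that $w(S)=1$. Fix $s_0>0$ such that $S$ precedes $\Omega_{s_0}$. Let $0<s<s'\le s_0$ and $\ell=(s'-s)/K$. By Lemma~\ref{lem:chain}, estimate \eqref{eq:level} applies to $w/\lambda$ and $\Omega_s$ for $0<\lambda\le c(s'-s)^\nu$. Therefore
\[
\int_{\Omega_s}w^{-\delta}=\delta\int_0^\infty\lambda^{-\delta-1}|\Omega_s\cap\{w<\lambda\}|\,d\lambda
\le\frac12\int_{\Omega_{s'}}w^{-\delta}+C(s'-s)^{-\nu\delta}.
\]
We iterate along $s_k=(1-a^k)s_0$, $k\ge1$, where $0<a<1$ and $a^{\nu\delta}>\frac12$. Since $w^{-\delta}$ is bounded, this proves \eqref{eq:harnack}. The last claim follows by translation and dilation.
\end{proof}

\section{Optimal exponent in the qualitative measure condition}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Let $0\le\gamma<1$ and $0<\beta_0<1$. There are $c,C>0$, depending only on $n,p,\gamma$ and $\beta_0$, with the following properties. Let $0<\beta<\alpha<1$ with $\beta\le\beta_0$, and let
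\[
\kappa=\frac{\log(\alpha/\beta)}{\log(1/\alpha)}\,(1-\alpha)^{-1/p}.
\]
\begin{enumerate}
\item[(i)] Every $w\in\mathcal W_\gamma(\alpha,\beta)$ belongs to $A^+_{1+C\kappa}(\gamma')$ for every $0<\gamma'<1$, with a constant that does not depend on $w$.
\item[(ii)] There is $w\in\mathcal W_\gamma(\alpha,\beta)$ that does not belong to $A^+_{1+c\kappa}(\gamma')$ for any $0\le\gamma'<1$.
\end{enumerate}
\end{theorem}

Part (i) is proved in the first three subsections and part (ii) in the fourth. From now on, $c$ and $C$ depend only on $n,p,\gamma$ and $\beta_0$. We write
\[
\theta=1-\alpha,\qquad N=\theta^{-1/p},\qquad b=\log\frac1\beta,\qquad\omega=\log\frac\alpha\beta .
\]
Note that $b\ge c$. In the proof of (i), $w$ is a positive weight in $\mathcal W_\gamma(\alpha,\beta)$.

\subsection{Estimates for a single step}

Let $c_0=2^{-n-p-1}/n$, $\mu=c_0\beta^2$ and
\[
\psi(u)=\min\{1,\theta u/\mu\}\chi_{[\mu/2,\,2/\theta]}(u).
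\]
Then
\begin{equation}\label{eq:psi}
\int_0^\infty\psi(u)\,\frac{du}u\le1+\log\frac2\mu\le Cb .
\end{equation}

\begin{lemma}\label{lem:band}
Let $B$ be a box with $w_{B^+}\le1$.
\begin{enumerate}
\item[(i)] We have $|B^+\cap\{\beta w_B\le w\le2/\theta\}|\ge\theta|B|/2$.
\item[(ii)] If $w_B\ge c_0\beta$, then $\int_{B^+}\psi(w)\ge\theta|B|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $|B^+\cap\{w>2/\theta\}|\le\theta|B|/2$, and \eqref{eq:box} gives $|B^+\cap\{w<\beta w_B\}|<\alpha|B|$. This proves (i).

Claim (ii) is clear if $|B^+\cap\{\mu/\theta\le w\le2/\theta\}|\ge\theta|B|/2$. Otherwise $E=B^+\cap\{w<\mu/\theta\}$ has measure at least $\alpha|B|$, so that $w(E)\ge\mu|B|$. It follows that $w(E\cap\{w\ge\mu/2\})\ge\mu|B|/2$, and $\psi(w)=\theta w/\mu$ on this set.
\end{proof}

Next we construct the barrier. Fix $y\in\mathbb R^n$. For a cube $Q$ of side $r$, let $d(Q)=(d_1,\dots,d_n)$, where $d_i=\max_{x\in Q}|x_i-y_i|\ge r/2$, and let
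\[
\Sigma(Q)=\sum_{k=1}^n\prod_{i\ne k}\Bigl(\frac r{d_i}\Bigr)^{p'}\le C .
\]
Empty products are equal to one. With $m=p+1+np'$, define
\[
\Phi(d)=\sum_{i=1}^nd_i^p+\sum_I\|d\|_I^{p+1},\qquad\|d\|_I=\Bigl(\sum_{i\in I}d_i^m\Bigr)^{1/m},
\]
where $I$ runs over the nonempty subsets of $\{1,\dots,n\}$ that omit at most one index. Inequalities between vectors and the maximum $d\vee r$ are understood coordinatewise.

\begin{lemma}\label{lem:barrier}
There is $0<r_0\le\frac1{32}$, depending only on $n$ and $p$, with the following property. Let $B$ be a box of side $r$ whose spatial cube $Q$ satisfies $\max_id_i(Q)\ge N/8$. Then $B^+$ can be translated in space by at most $r$ to a box $B'$, with spatial cube $Q'$, such that $w_{B'}\ge\beta w_B/n$, $d(Q')\le d(Q)$ and
\begin{equation}\label{eq:barrier}
\Phi(d(Q')\vee r)\le\Phi(d(Q))-r^p+Cr^{p+1}\Sigma(Q)\chi_{\{r>2r_0\}} .
\end{equation}
\end{lemma}

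\begin{proof}
Write $d=d(Q)$ and $\Sigma=\Sigma(Q)$. By symmetry, assume that $d_1\ge\dots\ge d_n$. Let $\xi_i=d_i^p$ for $i\le2$ and $\xi_i=d_i^{p-1}$ for $i\ge3$. With $M\ge1$ to be chosen, let
\[
e_i=Mr^{p-1}/\xi_i,\qquad J=\{i:d_i\ge2r,\ e_i\le1\}.
\]
For $i\in J$, let $Q_i$ be the cube $Q$ translated towards $y$ by $e_ir$ in the $i$th coordinate. This replaces $d_i$ by $d_i-e_ir\ge d_i/2$. Along the way $\partial_i\Phi\ge c\xi_i$. For $i=1$ this comes from the term $I=\{1,\dots,n\}$, for $i=2$ from the term $I=\{2,\dots,n\}$, and for $i\ge3$ from the first sum. Hence
\begin{equation}\label{eq:gain}
\Phi(d(Q_i))\le\Phi(d)-cMr^p .
\end{equation}

The set $Q\setminus\bigcup_{i\in J}Q_i$ has measure $|Q|\prod_{i\in J}e_i$. If $\prod_{i\in J}e_i\le\theta$, then \eqref{eq:box} shows that one of the choices $Q'=Q_i$ gives $w_{B'}\ge\beta w_B/n$. If $\prod_{i\in J}e_i>\theta$, we take $B'=B^+$. In both cases $d'=d(Q')$ satisfies $d/2\le d'\le d$. By the concavity of $u\mapsto u^{(p+1)/m}$,
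\begin{equation}\label{eq:kick}
\Phi(d'\vee r)-\Phi(d')\le nr^p+nr^{p+1}\sum_I\Bigl(\frac r{\|d'\|_I}\Bigr)^{np'}\le nr^p+Cr^{p+1}\Sigma .
\end{equation}
The right-hand side is at most $Cr^p$ for $r\le1$. Thus we can fix $M=M(n,p)$ so that \eqref{eq:gain} and \eqref{eq:kick} imply \eqref{eq:barrier} whenever $\prod_{i\in J}e_i\le\theta$. Since $e_1\le8^pM\theta r^{p-1}$, we can then fix $r_0$ so that this case always occurs for $r\le2r_0$.

It remains to consider $r>2r_0$ and $\prod_{i\in J}e_i>\theta$. By \eqref{eq:kick}, it is enough to show that $r\Sigma\ge c$. This follows once we know that $\Pi=\prod_{i\ge2}(d_i/r)$ satisfies $\Pi^{p'}\le Cr$. As $r>2r_0$, every $i\notin J$ satisfies $d_i\le Cr$. If $n=1$ or $\{1,2\}\not\subset J$, then $\Pi\le C$ and we are done. Otherwise
\[
\theta<\prod_{i\in J}e_i\le Ce_1e_2\prod_{i\ge3}\Bigl(\frac r{d_i}\Bigr)^{p-1}
\le C\theta\,\frac{r^{p-1}}{d_2}\,\Pi^{1-p}\le C\theta r^{p-2}\Pi^{1-p}.
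\]
Hence $\Pi^{p'}\le Cr^{p(p-2)/(p-1)^2}\le Cr$, because the exponent is less than one.
\end{proof}

\subsection{Growth lemma}

Let $C_1,C_2$ be large constants, and set
\[
T=C_1N,\qquad\Gamma=\beta^{-C_2N},\qquad G=\{\Gamma^{-1}\le w\le\Gamma\}.
\]
For $z=(x,t)$ and $\ell>0$, let $Z(z,\ell)=Q(x,3\ell)\times(t-T\ell^p,t+T\ell^p)$. We say that $\ell$ is \emph{good} for $z$ if $w_B\ge1$ for some box $B$ with spatial cube $Q(x,\ell)$ and bottom in $[t-T\ell^p,t-\frac34T\ell^p]$.

\begin{lemma}\label{lem:growth}
The constants $C_1,C_2$ and $c_1>0$ can be chosen, depending only on $n,p,\gamma$ and $\beta_0$, so that the following holds. If $\ell$ is good for $z$ and $|G\cap Z(z,\ell)|\le c_1\theta|Z(z,\ell)|$, then $\ell/2$ is good for $z$.
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $\ell=N$. The constants $C$ below do not depend on $C_1,C_2$ or $c_1$, and $c_1$ is chosen last. With $Z=Z(0,N)$, the assumption gives
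\begin{equation}\label{eq:small}
|G\cap Z|\le CC_1c_1\theta N^{n+p+1}.
\end{equation}
Let $B_0$ be a box showing that $N$ is good, and let $z_0$ be its center.

\emph{Step 1: the level.} If $C_2$ is large, then $\psi(w/\lambda)$ vanishes outside $G$ for all $\beta^N\le\lambda\le1$. This interval has measure $Nb$ with respect to $d\lambda/\lambda$. By \eqref{eq:psi} and \eqref{eq:small}, it contains a level $\lambda$ with
\[
\int_Z\psi(w/\lambda)\le CC_1c_1\theta N^{n+p}.
\]
Call a box $B$ \emph{critical} if $B^+\subset Z$, $w_B\ge c_0\beta\lambda$ and $w_{B^+}<\lambda$. By the Vitali covering lemma there are critical boxes $P_j$, of sides $s_j$, such that the $P_j^+$ are disjoint and, for every critical $B$, the box $B^+$ meets some $P_j^+$ with $l(B)\le2s_j$. Lemma~\ref{lem:band}(ii) for $w/\lambda$ gives
\[
\sum_js_j^{n+p}\le CC_1c_1N^{n+p}\le(N/4)^{n+p}
\]
when $c_1$ is small.

\emph{Step 2: the local scale and the vertex.} For a small $\eta=\eta(p,\gamma)>0$, let
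\[
\rho(z)=\max\Bigl\{r_0,\ N-\eta\dist(z,z_0),\ \sup_j\bigl(4s_j-\eta\dist(z,P_j)\bigr)\Bigr\},\qquad z\in\mathbb R^{n+1}.
\]
This function is $\eta$-Lipschitz, $r_0\le\rho\le N=\rho(z_0)$ and $|\{\rho>r_0\}|\le CN^{n+p}$. Say that $B$ is \emph{adapted} to $z$ if $l(B)=\rho(z)$ and all points of $B$ are within distance $2l(B)$ of $z$. Such a box is not critical. Otherwise there would be $j$ with $l(B)\le2s_j$ and $\dist(z,P_j)\le Cs_j$, and then $\rho(z)\ge3s_j>l(B)$ for small $\eta$.

Consider
\[
\Psi(y)=\int_{\{\rho>r_0\}}\rho^{1-n}\sum_{k=1}^n\prod_{i\ne k}\Bigl(1+\frac{|x_i-y_i|}\rho\Bigr)^{-p'}dx\,dt .
\]
Since $p'>1$, the average of $\Psi$ over $Q(0,N/4)$ is at most $CN^{1-n}|\{\rho>r_0\}|$. We fix $y\in Q(0,N/4)$ with $\Psi(y)\le CN^{p+1}$ and use this point to define $d(Q)$.

\emph{Step 3: the chain.} We construct boxes $B_k=Q_k\times(t_k,t_k+r_k^p)$, adapted to points $z_k$, such that
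\[
w_{B_k}\ge c_0\beta\lambda\qquad\text{and}\qquad\max_id_i(Q_k)\le N .
\]
The box $B_0$ has these properties. Suppose that $B_k$ is given, $t_k\le0$ and $Q_k\not\subset Q(0,N/2)$. Then $\max_id_i(Q_k)\ge N/8$ and $B_k^+\subset Z$. As $B_k$ is not critical, we have $w_{B_k^+}\ge\lambda$. Lemma~\ref{lem:barrier}, applied to $B_k^+$, gives a box $B'$ with spatial cube $Q'$ and $w_{B'}\ge\beta\lambda/n$. Let $z_{k+1}$ be the center of $B'$ and $r_{k+1}=\rho(z_{k+1})$. Since $\dist(z_k,z_{k+1})\le Cr_k$, we have $r_k/2\le r_{k+1}\le2r_k$ for small $\eta$.

If $r_{k+1}\le r_k$, cover $B'$ by its subboxes of side $r_{k+1}$ with overlap at most $2^{n+1}$, and let $B_{k+1}$ be one with the largest average. If $r_{k+1}>r_k$, enlarge $B'$ to a box $B_{k+1}$ of side $r_{k+1}$, keeping the bottom and making each $d_i$ as small as possible. In both cases $B_{k+1}$ is adapted to $z_{k+1}$, and
\[
w_{B_{k+1}}\ge c_0\beta\lambda,\qquad d(Q_{k+1})\le d(Q')\vee r_k,\qquad2\tau r_k^p\le t_{k+1}-t_k\le(2\tau+1)r_k^p .
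\]
This completes the inductive step and shows that the boxes $B_k$ are disjoint.

If $r_k>2r_0$, then $r_0<r_k/2\le\rho\le2r_k$ on $B_k$. Moreover, $d_i(Q_k)\ge\max\{r_k/2,|x_i-y_i|\}$ for $x\in Q_k$. Thus $r_k^{p+1}\Sigma(Q_k)$ is at most a constant times the part of the integral $\Psi(y)$ taken over $B_k$. Summing \eqref{eq:barrier} and using the monotonicity of $\Phi$, we obtain
\[
t_k-t_0\le C\sum_{j<k}r_j^p\le C\Phi(d(Q_0))+C\Psi(y)\le CN^{p+1}
\]
for every box that has been constructed. Choose $C_1$ so that the right-hand side is at most $TN^p/4$. Then always $t_k\le-TN^p/2$. Since $r_j\ge r_0$, the construction ends, and it can only end because $Q_k\subset Q(0,N/2)$.

\emph{Step 4: conclusion.} For the last index $k$, let $U_0=Q(0,N/2)\times(t_k,t_k+(N/2)^p)$ and $U_{j+1}=U_j^+$. As $B_k\subset U_0$, we have
\[
w_{U_0}\ge(r_0/N)^{n+p}c_0\beta^{1+N}\ge\beta^{CN}.
\]
Let $N'=\lceil N\rceil$, and suppose that $w_{U_j}\ge\beta^{CN}$ and $U_{j+N'}\subset Z$. We claim that one of $U_{j+1},\dots,U_{j+N'}$ has average at least one. Indeed, $w_{U_{j+i}}\ge\beta^{CN+i}$ by \eqref{eq:box}. If the claim fails and $C_2$ is large, then Lemma~\ref{lem:band}(i) gives $|G\cap Z|\ge N'\theta(N/2)^{n+p}/2$. This contradicts \eqref{eq:small} for small $c_1$.

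Consequently, among any $N'$ consecutive boxes $U_j\subset Z$ with $j\ge1$, there is one with average at least one. The interval $[-T(N/2)^p,-\frac34T(N/2)^p]$ lies to the right of $t_k$, and it contains the bottoms of $N'$ such boxes if $C_1$ is large. Hence $N/2$ is good.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We verify the assumptions of Lemma~\ref{lem:absorb} with $1/\delta\le C\kappa$. Let $w$, $\Omega$ and $\ell$ be as in that lemma, with $K$ large depending on all parameters. Below, $z=(x,t)\in\Omega$ is a Lebesgue point with $w(z)<1$. Let $\alpha_0$ be a small constant, which is fixed in the last case.

\emph{Case 1: $\alpha\ge\beta_0^{1/2}$.} Here $\omega\ge b/2$, and so $\kappa\ge cbN/\theta$. The scale $\ell$ is good for $z$, but $2^{-k}\ell$ is not good for large $k$. By Lemma~\ref{lem:growth}, the density of $G$ exceeds $c_1\theta$ in one of the sets $Z(z,2^{-k}\ell)\subset\Omega_{K\ell}$. After a dilation of the axes these sets are balls, so the Vitali covering lemma applies with a constant independent of $T$. It gives \eqref{eq:level} with $\varphi=C\theta^{-1}\chi_{[1/\Gamma,\Gamma]}$. The left-hand side of \eqref{eq:phi} is $C\theta^{-1}(\Gamma^\delta-\Gamma^{-\delta})$, and we may take $\delta=c\theta/(bN)$.

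\emph{Case 2: $\alpha_0\le\alpha<\beta_0^{1/2}$.} Here $\kappa\ge c\omega$. Let $a=\alpha^{1/2}$ and $\nu=(1-a)/2\ge c$. Consider the boxes $B_k=Q(x,r_k)\times(t_k,t_k+r_k^p)$ with $r_k=a^{k/(n+p)}\ell$, $t_{k+1}=t_k+\tau r_k^p$ and $t_k\to t$. There is $k\ge0$ with $w_{B_k}\ge1>w_{B_{k+1}}$. By \eqref{eq:box}, every subset of $B_{k+1}$ of density at least $a$ has average at least $e^{-\omega}$. Thus $\{w<e^{-\omega}\}$ has density less than $a$ in $B_{k+1}$. The set $\{w>1+\omega/\nu\}$ has density less than $\nu$, since otherwise
\[
w_{B_{k+1}}\ge\nu+\omega+(1-\nu)e^{-\omega}\ge1 .
\]
Hence $\{e^{-\omega}\le w\le e^{\omega/\nu}\}$ has density at least $\nu$ in $B_{k+1}$, which lies in the ball with center $z$ and radius $Cr_{k+1}$. The Vitali covering lemma gives \eqref{eq:level} with $\varphi=C\chi_{[e^{-\omega},e^{\omega/\nu}]}$, and we may take $\delta=c/\omega$.

\emph{Case 3: $\alpha<\alpha_0$.} By continuity, there is a box $B$ of side $r\le\ell$ such that $B^+$ is centered at $z$ and $w_B=e^\omega$. By \eqref{eq:box}, we have $|B^+\cap\{w<1\}|\le\alpha|B|$. Let
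\[
g(u)=\frac{(e^{2\omega}-u)_+}{e^{2\omega}-e^\omega}.
\]
The average of $g(w)$ over $B$ is at least one. Thus the maximal function of $g(w)\chi_{\Omega_{K\ell}}$ is at least $c$ on the ball with center $z$ and radius $r/10$. Select disjoint balls of this kind whose fivefold enlargements cover all points $z$ under consideration. These enlargements lie in the corresponding boxes $B^+$. The weak type estimate now gives \eqref{eq:level} with $\varphi=C\alpha g$. If $\alpha_0$ is small, then $\delta=\log(1/\alpha)/(4\omega)$ satisfies $\delta\ge1/\omega$, and
\[
\delta\int_0^\infty\varphi(u)u^{\delta-1}\,du=\frac{C\alpha e^{2\omega\delta}}{(1-e^{-\omega})(1+\delta)}\le C\alpha^{1/2}\,\frac{1+1/\omega}{1+\delta}\le\frac12 .\qedhere
\]
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Power weights are enough when $\theta$ is bounded from below. Let $X$ be the supremum of $|x_1|$ on a box $B$. For $0<u<1$, the set $\{|x_1|<uX\}$ has density at most $2u$ in $B^+$. It follows that
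\begin{equation}\label{eq:log}
\dashint_E\log\frac X{|x_1|}\le\log\frac{2e|B|}{|E|},\qquad E\subset B^+ .
\end{equation}
By Jensen's inequality, $w=|x_1|^a$ with $a=\omega/\log(2e/\alpha)$ belongs to $\mathcal W_\gamma(\alpha,\beta)$. It does not belong to $A^+_{1+a}(\gamma')$, since $w^{-1/a}$ is not locally integrable.

We may therefore assume that $\theta$ is small. It suffices to find $w\in\mathcal W_\gamma(\alpha,\beta)$ outside $A^+_{1+1/\delta}(\gamma')$ with $\delta=C\theta/(bN)$. The weight will depend only on $(x_1,t)$, so we work in the plane and write $x=x_1$. Let $\Delta_m(x,t)=(mx,m^pt)$, and let $\langle g\rangle$ be the mean of a periodic function $g$.

Let $W\le H$ be uniformly continuous functions that lie between two positive constants. We call $(W,H)$ \emph{$\beta'$-admissible} if for every box $B$ there is $s>0$ with
\begin{equation}\label{eq:adm}
\dashint_{B^+}W\min\{1,s/H\}-\theta s\ge\beta'W_B .
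\end{equation}
The integrand is at most $\min\{W,s\}$. Hence $W$, viewed as a function on $\mathbb R^{n+1}$, satisfies $W(E)\ge\beta'W(B)$ whenever $E\subset B^+$ and $|E|\ge\alpha|B|$. A uniformly small perturbation of $W$ and $H$ changes both sides of \eqref{eq:adm} by a small amount, uniformly in $B$ and $s$. It therefore decreases $\beta'$ only slightly.

\begin{lemma}\label{lem:homog}
Let $(W,H)$ be $\beta'$-admissible. For each $z\in\mathbb R^2$, let $(W_z,H_z)$ be a $\beta'$-admissible pair, periodic in both variables with periods independent of $z$, such that $\langle W_z\rangle=W(z)$ and $H_z\le H(z)$. Assume that $W_z(z')$ and $H_z(z')$ are uniformly continuous in $(z,z')$ and lie between two positive constants. If $\beta''<\beta'$, then $z\mapsto(W_z(\Delta_mz),H_z(\Delta_mz))$ is $\beta''$-admissible for all large $m$.
\end{lemma}

\begin{proof}
If $l(B)\le r_1$, where $r_1$ is small and independent of $m$, we may freeze the subscript $z$ on $B\cup B^+$ with a uniformly small error. The claim for $B$ then follows from the admissibility of $(W_z,H_z)$ and the dilation invariance of \eqref{eq:adm}.

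If $l(B)>r_1$, take the number $s$ given by $(W,H)$ and use $H_z\le H(z)$. The functions $g=\min\{1,s/H\}$, $0<s\le\infty$, are uniformly equicontinuous. Splitting a box into period cells, we see that the average of $(W_z(\Delta_mz)-W(z))g(z)$ over it tends to zero as $m\to\infty$. The convergence is uniform in $s$ and in boxes of side greater than $r_1$.
\end{proof}

The building block is a triangular hole of height $N$. The weight decays exponentially in time inside the hole, and a thin layer of extra mass follows its slanted sides.

\begin{lemma}\label{lem:cell}
If $\theta$ is small, there are a number $K$ with $c\le K\theta\le1-\beta_0^{1/2}$ and continuous periodic functions $f\ge0$ and $W$ such that, with $h=e^{-f}$,
\begin{enumerate}
\item[(i)] $h\le W\le Kh/8$, $\frac12\le\langle W\rangle<1$ and $\langle W/h\rangle\le C$,
\item[(ii)] $f\ge cbN$ on a set of density at least $c$,
\item[(iii)] $(W,Kh)$ is $\beta^{1/2}$-admissible.
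\end{enumerate}
\end{lemma}

\begin{proof}
We choose, in this order, a large integer $D$, a small $\eta>0$ and a large $\Lambda\ge(\tau+1)D^p$, and then require $\theta$ to be small. In this proof, the constants $C$ do not depend on these choices. Let $a=b/(4\Lambda)$ and
\[
\sigma(x,t)=t-N(1-|x|),\qquad f=a\bigl(\min\{t,-\sigma/\theta\}\bigr)_+ .
\]
For $u\ge0$, let $k(u)=\eta N(\Lambda\theta+u)^{-1/p'}$, and put $K=16k(0)=16\eta\Lambda^{-1/p'}/\theta$. Let $F$ be a continuous function with
\[
F(u)=k(0)e^{au/\theta}\ \text{ for }u\le0,\qquad F=k\ \text{ on }[0,D^p],\qquad F=0\ \text{ on }[2D^p,\infty),
\]
and $0\le F\le k$ on $[D^p,2D^p]$. With $\phi(t)=\min\{1,(1+t)_+\}$, define
\[
W=h+\phi(t)F(\sigma).
\]
We have $W=h=1$ outside the cell $[-2,2]\times[-1,N+2D^p]$. We repeat this cell periodically, with periods $2D$ in $x$ and $2N$ in $t$.

Since $k(0)(\theta/a)^{1/p'}\le C\eta N$, every interval $J$ satisfies
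\begin{equation}\label{eq:F}
\int_JF\le C\eta N|J|^{1/p}\sup_{u\in J}\min\{1,e^{au/\theta}\}.
\end{equation}
Here we used $\min\{|J|,\theta/a\}\le|J|^{1/p}(\theta/a)^{1/p'}$ on the negative axis. Also $\frac2N\int_{\mathbb R}F\le C\eta D\le\frac1{10}$, which bounds the integral of $F(\sigma)$ over each time slice of a cell.

As $h\ge\min\{1,e^{a\sigma/\theta}\}$, we have $h\le W\le(1+k(0))h\le Kh/8$. The triangle $\{f>0\}$ has area $N$. On the triangle $\{t\ge N/10,\ \sigma\le-N/10\}$, of area $16N/25$, we have $f\ge aN/10$. This proves (ii) and shows that the integral of $1-h$ over a cell lies in $(N/5,N]$. The integral of $\phi F(\sigma)$ is at most $N/5$, and thus $\frac12\le\langle W\rangle<1$. The ratio $F(\sigma)/h$ is at most $F(\sigma)$ for $\sigma\ge0$, at most $k(0)$ for $-N\theta\le\sigma<0$, and at most $F(\sigma+N\theta)$ for $\sigma<-N\theta$. Its integral over a time slice is at most $\frac15+2\theta k(0)$. This proves (i).

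We turn to (iii). Let $B$ be a box with side $r$ and spatial interval $I$. If $r\ge D$, the averages of $W$ over $B$ and $B^+$ differ from one by at most $9/D$. Then \eqref{eq:adm} holds with $s=K$ and $\beta'=\beta_0^{1/2}$. Assume that $r<D$. The convex hull of $B\cup B^+$ meets at most one cell, so we may use the formulas above. Let $f_0=f(x_0,t_0)$ be the minimum of $f$ on $\overline B$, and let
\[
M=e^{-f_0-b/4},\qquad s=KM,\qquad g=\min\{1,M/h\},\qquad X=\dashint_{B^+}Wg .
\]
We claim that
\begin{equation}\label{eq:claims}
\beta^{1/4}W_B\le(1+C\eta)X\qquad\text{and}\qquad X\ge\eta M/4 .
\end{equation}
The second inequality gives $\theta s\le64\Lambda^{-1/p'}X$. Together with the first one, this proves \eqref{eq:adm} with $\beta'=\beta^{1/2}$ when $\eta$ is small and $\Lambda$ is large.

For the first inequality, fix a time $t$ in $B$ and let $t'=t+\tau r^p$. If $x,x'\in I$ and $\sigma(x',t')\ge\sigma(x,t)$, then $f(x',t')\le f(x,t)+b/4$, and hence
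\begin{equation}\label{eq:compare}
(hg)(x',t')\ge\beta^{1/4}h(x,t).
\end{equation}
With $x'=x$, this controls the term $h$ in $W$. For the other term, let
\[
I_0=\Bigl\{x\in I:|x|<\min_{\xi\in I}|\xi|+\tau r^p/N\Bigr\}.
\]
Move each $x\in I\setminus I_0$ towards the origin by $\tau r^p/N$. This measure preserving map gives a point $x'\in I$ with $\sigma(x',t')=\sigma(x,t)$. Then $f(x',t')\ge f(x,t)\ge f_0$, so that $g(x',t')\ge\beta^{1/4}$. Since $\phi$ is nondecreasing,
\[
\beta^{1/4}\int_{I\setminus I_0}\phi(t)F(\sigma(x,t))\,dx\le\int_I\phi(t')F(\sigma(x,t'))g(x,t')\,dx .
\]
If $x\in I_0$, then \eqref{eq:compare} holds for every $x'\in I$. The values of $\sigma(\cdot,t)$ on $I_0$ form an interval of length at most $\tau r^p$, so \eqref{eq:F} gives
\[
\beta^{1/4}\int_{I_0}F(\sigma(x,t))\,dx\le C\eta r\beta^{1/4}\sup_{x\in I_0}h(x,t)\le C\eta\int_I(hg)(x,t')\,dx .
\]
Adding these estimates and integrating in $t$ proves the first inequality in \eqref{eq:claims}.

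For the second one, it is enough to show that $\int_I(Wg)(x,t')\,dx\ge\eta Mr/2$ for every time $t'$ in the upper half of $B^+$. Note that $r^p/2\le t'-t_0\le\Lambda$. Where $f\le f_0+b/4$, we have $Wg=MW/h\ge M$. We may thus assume that $f(x_1,t')>f_0+b/4$ for some $x_1\in I$. With $\sigma_0=-\theta f_0/a\le0$, this means that
\[
t'>f_0/a+\Lambda\qquad\text{and}\qquad\sigma(x_1,t')<\sigma_0-\Lambda\theta .
\]
In particular $t_0>f_0/a$, and the definition of $f$ forces $\sigma(x_0,t_0)\ge\sigma_0$. Hence $\sigma(\cdot,t')$ takes on $I$ every value in $[\sigma_0-\Lambda\theta,\sigma_0+r^p/2]$. This interval has length $L=\Lambda\theta+r^p/2\le D^p$. At the corresponding points we have $\phi=1$, $f=a(-\sigma/\theta)_+\le f_0+b/4$ and $W/h\ge k(\sigma_+)\ge k(L)$. Therefore
\[
\int_I(Wg)(x,t')\,dx\ge\frac{MLk(L)}N\ge\eta ML(2L)^{-1/p'}\ge\frac{\eta Mr}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
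Let $K$, $f$, $h$ and $W$ be as in Lemma~\ref{lem:cell}, and let $\widetilde W=W/\langle W\rangle$. The pair $(\widetilde W,Kh)$ is $\beta^{1/2}$-admissible and $h<\widetilde W\le Kh/4$.

We first concentrate the excess $\widetilde W-h$ on a set of small density. The continuous periodic function $\pi=\frac2K(\widetilde W/h-1)$ satisfies $0<\pi<\frac12$ and $\langle\pi\rangle\le C\theta$. Let
\[
\zeta(z,\xi)=\frac K2\Bigl(1-\frac{\dist(\xi,\mathbb Z)}{\pi(z)}\Bigr)_+,\qquad
W_z(\xi,t)=h(z)(1+\zeta(z,\xi)),\qquad H_z=Kh(z).
\]
Then $\langle W_z\rangle=\widetilde W(z)$. Taking $s=Kh(z)$, we see that $(W_z,H_z)$ is $(1-K\theta)$-admissible, and $1-K\theta\ge\beta^{1/2}$. For an integer $m$, put $W_*(z)=h(z)(1+a_m\zeta(z,mx))$, where $z=(x,t)$ and $a_m$ is determined by $\langle W_*\rangle=1$. As $m\to\infty$, we have $a_m\to1$, and the density of $\{W_*\ne h\}$ tends to $2\langle\pi\rangle$. By Lemma~\ref{lem:homog}, we can fix $m$ so that $(W_*,Kh)$ is $\beta^{2/3}$-admissible, $h\le W_*\le Kh$, and $E=\{W_*=h\}$ has density at least $1-C\theta$. By Lemma~\ref{lem:cell}(ii), the function $Y=h^{-\delta}\chi_E\ge(1+\delta f)\chi_E$ satisfies
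\[
\langle Y\rangle\ge1-C\theta+c\delta bN>1
\]
when $\delta$ is a large constant times $\theta/(bN)$.

Next we show that $(u+vW_*,u+vKh)$ is $\beta^{2/3}$-admissible for all constants $u,v\ge0$ with $u+v>0$. Given $B$, let $s$ be as in \eqref{eq:adm} for $(W_*,Kh)$. Since $\frac{u+vW_*}{u+vKh}\ge\frac{W_*}{Kh}\ge\frac1K$, we have
\[
(u+vW_*)\min\Bigl\{1,\frac{Ku+vs}{u+vKh}\Bigr\}\ge u+vW_*\min\Bigl\{1,\frac s{Kh}\Bigr\}.
\]
Thus the number $Ku+vs$ works in \eqref{eq:adm}.

Define $P,V\ge0$ by $P+V=W_*$ and $P+KV=Kh$. Then $V\le h\le1$, and on $E$ we have $P=0$ and $V=h$. Starting from $u_0=0$ and $v_0=1$, let
\[
u_{j+1}=u_j+v_j\,(P\circ\Delta_{m_j}),\qquad v_{j+1}=v_j\,(V\circ\Delta_{m_j}).
\]
The pair $(u_0+v_0,u_0+Kv_0)=(1,K)$ is $\beta^{2/3}$-admissible. We apply Lemma~\ref{lem:homog} inductively with the pairs $(u_j(z)+v_j(z)W_*,\,u_j(z)+v_j(z)Kh)$. If the $m_j$ grow fast enough, every pair $(u_j+v_j,u_j+Kv_j)$ is admissible with a constant greater than $\beta$. Since $Y\circ\Delta_m$ converges weakly to $\langle Y\rangle$, we may also arrange that
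\begin{equation}\label{eq:blow}
\int_{[0,1]^2}\prod_{i<j}Y\circ\Delta_{m_i}\ge\langle Y\rangle^{j/2}\qquad\text{for every }j .
\end{equation}

The sequence $u_j$ increases, while $v_j$ and $u_j+Kv_j\le K$ decrease. By dominated convergence, $w=\lim_j(u_j+v_j)$ belongs to $\mathcal W_\gamma(\alpha,\beta)$. Where the product in \eqref{eq:blow} is nonzero, we have $u_j=0$ and $w\le Kv_j=K\prod_{i<j}h\circ\Delta_{m_i}$. Hence $w^{-\delta}$ is not integrable over $[0,1]^2$. On the other hand, $w\ge u_1$, and $u_1$ is continuous, periodic and not identically zero. The $A^+_{1+1/\delta}(\gamma')$ condition therefore fails on every large rectangle whose upper part contains $[0,1]^{n+1}$.
\end{proof}

\section{Gurov--Reshetnyak condition and zero time lag}

The parabolic Gurov--Reshetnyak condition of \cite[Theorem 4.1(vi)]{KM1} requires that
\begin{equation}\label{eq:GR}
\dashint_{R^+(\gamma)}(w_{R^-(\gamma)}-w)_+\le\varepsilon w_{R^-(\gamma)}
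\end{equation}
for every $R$. For this condition we obtain the optimal order for every value of the parameter.

\begin{corollary}\label{cor:GR}
Let $0\le\gamma<1$, $0<\varepsilon<1$ and $\kappa=(1-\varepsilon)^{-1-1/p}\log\frac1{1-\varepsilon}$. There are $c,C>0$, depending only on $n,p$ and $\gamma$, such that for every $0<\gamma'<1$ condition \eqref{eq:GR} implies $w\in A^+_{1+C\kappa}(\gamma')$ but does not imply $w\in A^+_{1+c\kappa}(\gamma')$.
\end{corollary}

\begin{proof}
By \eqref{eq:GR}, we have $w(E)\ge(|E|/|R^+(\gamma)|-\varepsilon)w(R^-(\gamma))$ for $E\subset R^+(\gamma)$. Thus $w\in\mathcal W_\gamma(\frac{1+\varepsilon}2,\frac{1-\varepsilon}2)$, and Theorem~\ref{thm:main}(i) applies with $\beta_0=\frac12$.

For the second claim, first let $\varepsilon\ge\frac34$ and $w\in\mathcal W_\gamma(\varepsilon,1-\varepsilon)$. Write $\lambda=w_{R^-(\gamma)}$ and $E=R^+(\gamma)\cap\{w\le\lambda\}$. Either $|E|<\varepsilon|R^+(\gamma)|$ or $w(E)\ge(1-\varepsilon)\lambda|R^+(\gamma)|$. In both cases the average of $\min\{w,\lambda\}$ over $R^+(\gamma)$ is at least $(1-\varepsilon)\lambda$, which is \eqref{eq:GR}. Now apply Theorem~\ref{thm:main}(ii). If $\varepsilon<\frac34$, take $w=|x_1|^{\varepsilon/2}$. It satisfies \eqref{eq:GR} by \eqref{eq:log} and the inequality $1-u\le\log(1/u)$, and it is not in $A^+_{1+\varepsilon/2}(\gamma')$.
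\end{proof}

Finally, we describe what happens to the characterization in \cite[Theorem 4.1]{KM1} when $\gamma=0$.

\begin{corollary}\label{cor:zero}
For a weight $w$ and $0<\gamma<1$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $q>1$ such that $w\in A_q^+(\gamma)$.
\item[(ii)] For every $0<\alpha<1$ there is $0<\beta<\alpha$ such that $w\in\mathcal W_0(\alpha,\beta)$.
\item[(iii)] There are $0<\beta<\alpha<1$ such that $w\in\mathcal W_0(\alpha,\beta)$.
\end{enumerate}
These conditions do not imply that $w\in\bigcup_{q>1}A_q^+(0)$.
\end{corollary}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:main}. Assume (i). By H\"older's inequality, $w\in\mathcal W_\gamma(\frac12,\beta')$ for some $\beta'$. The proof of Theorem~\ref{thm:main}(i) then gives \eqref{eq:harnack} with $S=R^-(0)$ and $\Omega=R^+(\alpha/2)$, uniformly over rectangles with $L=1$. If $E\subset R^+(0)$ and $|E|\ge\alpha|R^+(0)|$, then $|E\cap\Omega|\ge\alpha|R^+(0)|/2$. H\"older's inequality gives $w(E)\ge\beta w(R^-(0))$ with some $\beta>0$, and (ii) follows by dilation.

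For the last claim, let $w=e^{x_1+t}$. The ratio of $\sup_{R^-(\gamma)}w$ to $\inf_{R^+(\gamma)}w$ is $e^{L-2\gamma L^p}$. This is bounded in $L$, so (i) holds. For every $q$, the product in the $A_q^+(0)$ condition is at least $e^LL^{-C(p,q)}$ when $L$ is large.
\end{proof}

\end{document}
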